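\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\HK}{\mathsf{H\!K}}
\newcommand{\SHK}{\mathsf{S\!H\!K}}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\sfE}{\mathsf{E}}
\newcommand{\Om}{\Omega}
\newcommand{\Einf}{E'_\infty}
\newcommand{\cone}{\mathfrak{C}}
\newcommand{\apex}{\mathfrak{o}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\slope}{|\partial\phi|}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\dd}{\,\mathrm{d}}
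\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\EVI}{\mathrm{EVI}}

\title{EVI flows in Hellinger--Kantorovich geometry\\
from curves of maximal slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Laschos (arXiv:2611.40057), continuing joint work with Mielke, has shown
that geodesically semiconvex internal energies generate solutions of the
evolution variational inequality (EVI) for the Hellinger--Kantorovich
distance and its spherical version, over compact and unbounded convex
domains, and that the minimizing movement scheme converges to them. That
proof relies on density bounds, semiconcavity of the squared distance, the
local angle condition, an approximate EVI for the scheme, and tightness
estimates. We give a short proof that needs none of these.

Over a compact domain we take a curve of maximal slope and check the EVI at
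almost every time, using a first-order law of cosines. This works for every
lower semicontinuous semiconvex functional. Over an unbounded domain we use
that one step of the scheme enlarges the support by at most $\pi/2$, so that
a single discrete solution approximates the flows on all large balls. The
rate of convergence in the radius improves from $R^{-1/6}$ to $R^{-1/4}$.
\end{abstract}

\section*{How this paper was written}

The arguments were worked out and written by an AI assistant. They have not
been checked in a proof assistant. The results taken from the literature
are stated in Section~\ref{sec:prelim}.

\section{Introduction}

\subsection{The theorem and its earlier proof}

Let $\Om\subset\R^d$ be closed and convex. The Hellinger--Kantorovich
distance $\HK$ of \cite{LMS18,KMV16,CPSV18} makes the finite measures
$\calM(\Om)$ a metric cone. Its unit sphere is the set $\calP(\Om)$ of
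probability measures with the distance $\SHK$ of \cite{LaM19}. In both
spaces one asks whether a geodesically $\lambda$-convex internal energy
$\int E(\rho)\dd x$ has a gradient flow in the sense of the evolution
variational inequality $\EVI_\lambda$.

After earlier work with Mielke \cite{LaM26}, Laschos \cite{Las26a} answered
this on compact domains (Theorem~5.22 there) and on unbounded ones
(Theorems~6.1 and~7.1, with Theorems~6.7 and~7.9 for the scheme). We prove
these results again, in a somewhat stronger form, as
Theorems~\ref{thm:compact} and~\ref{thm:unbounded}. The obstructions, the
examples and the sublevel theory of \cite{Las26a} are not treated.

The earlier proof follows Savar\'e \cite{Sav07} and establishes an
approximate EVI for the interpolants of the scheme. For this it needs
semiconcavity of the squared distance along the whole scheme, which it
obtains for densities bounded above and below. It therefore has to
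propagate density bounds by means of optimal maps, and to approximate all
data and observers by regular measures. It also uses the local angle
condition and three discrete estimates that are quoted without proof.
Unbounded domains require in addition a growth bound, tightness, and a
comparison of flows through truncated observers. A later paper
\cite{Las26b} avoids density bounds by splitting the squared distance into
a semiconvex and a semiconcave part. It covers general functionals on
$\calM(\Om)$ when $\Om$ is compact of diameter less than $\pi/2$.

\subsection{Compact domains: first order is enough}

We let the time step go to zero before looking at the geometry. By
compactness alone \cite{AGS08} this produces a curve of maximal slope $u$.
Let $\gamma$ be a geodesic from $u(t)$ to an observer $w$. For almost every
$t$, the distances from $u(t\pm h)$ to points of $\gamma$ near $u(t)$ obey
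a Euclidean upper bound to first order, with one number $p$ in the role of
$\langle u'(t),\gamma'(0)\rangle$ (Lemma~\ref{lem:cosine}). The bound at
$t+h$ shows that $\frac12\sfd^2(u(t),w)$ grows at rate at most $-p$. The
bound at $t-h$, combined with steepest descent and convexity, shows that
$-p$ is at most the right-hand side of the EVI. No second-order information
on the distance is used, and the form of the functional plays no role.

Deriving the EVI from a first variation formula and a gradient inequality
is a classical plan. See \cite[Secs.~8.4, 11.1]{AGS08} and \cite{GO12} for
Wasserstein spaces, and \cite{Lyt06} for Lipschitz functions on spaces with
angles. Flei{\ss}ner \cite{Fle23} computed the derivative of $\HK^2$ along
absolutely continuous curves, and lifts to the cone were used in
\cite{LaM19} to estimate angles between geodesics. Muratori and Savar\'e
\cite[Thm.~4.2]{MuS20} showed that curves of maximal slope solve the EVI
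once the EVI flow is known to exist. Here we obtain that implication
without assuming the flow, and without a subdifferential calculus.

\subsection{Unbounded domains: one scheme for all balls}

Mass is not transported farther than $\pi/2$. Consequently $N$ steps of the
scheme from a compactly supported measure stay in a ball of radius
$R_0+N\pi/2$, and they are exact steps for every larger ball as well. The
error estimate of \cite{MuS20} is independent of the domain, so the flows
on all balls of radius at least $R$ are close to one discrete solution with
time step of order $1/R$.

Using these estimates to compare flows is suggested in \cite{MuS20}. The
preprint \cite{MuS26} develops a general convergence theory for EVI flows,
which includes exhaustion by subdomains; we do not use it. Cutting off far
mass and renormalising, under the same restrictions on the time step,
occurs in \cite[Lemmas~6.6, 7.6, 7.8]{Las26a}.

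\subsection{Contents of the sections}

\emph{Section~\ref{sec:prelim}} states what we quote. Besides basic facts
these are four published theorems: the lifting of curves to the cone, the
convexity criterion, the existence of curves of maximal slope, and the
error estimate for a flow that already exists. No lemma of \cite{LaM26} or
\cite{Las26a} is assumed. \emph{Section~\ref{sec:transfer}} supplies the
convexity constant on the sphere. \emph{Section~\ref{sec:compact}} treats
compact domains and \emph{Section~\ref{sec:unbounded}} unbounded ones, in
each case for both distances together. \emph{Section~\ref{sec:open}} has
two questions.

\section{Distances, energies and gradient flows}\label{sec:prelim}

The set $\Om\subset\R^d$ is closed and convex with nonempty interior,
$\bar B_R$ is the closed ball about the origin, $\Om_R=\Om\cap\bar B_R$,
and $|\mu|$ is the mass of $\mu$. Geodesics are parametrised on $[0,1]$
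with constant speed. The symbol $(\calX(\Om),\sfd)$ stands for either
$(\calM(\Om),\HK)$, \emph{the cone}, or $(\calP(\Om),\SHK)$, \emph{the
sphere}.

\subsection{The two distances}

Let $\cone$ consist of the points $[x,r]$ with $x\in\R^d$ and $r\ge0$, all
$[x,0]$ being one point $\apex$, and let
\[
 \sfd_\cone^2([x,r],[y,s])=r^2+s^2-2rs\cos(|x-y|\wedge\pi).
\]
A measure $\alpha$ on $\cone$ projects to
$\mathfrak h\alpha=x_\#(r^2\alpha)$. A \emph{plan} for $(\mu,\nu)$ is a
finite measure $\Pi$ on $\cone\times\cone$ whose marginals project to $\mu$
and $\nu$. Then
\begin{equation}\label{eq:HK}
\begin{gathered}
 \HK^2(\mu,\nu)=\min_\Pi\int\sfd_\cone^2\dd\Pi=|\mu|+|\nu|-2F(\mu,\nu),\\
 F(\mu,\nu)=\max_\Pi\int rs\cos(|x-y|\wedge\pi)\dd\Pi,
\end{gathered}
\end{equation}
and $\SHK=\arccos F=2\arcsin(\HK/2)$ on probability measures. These
formulas do not involve $\Om$. Both spaces are complete and geodesic, and
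both distances metrise narrow convergence \cite{LMS18,LaM19}.

From \eqref{eq:HK} we read off $0\le F(\mu,\nu)\le\sqrt{|\mu||\nu|}$ and
$F(a^2\mu,b^2\nu)=abF(\mu,\nu)$ for $a,b>0$. Hence, if $\gamma$ is an
$\SHK$ geodesic of length $D\in(0,\pi/2]$, the map
\begin{equation}\label{eq:sector}
 \iota(r\ee^{\ii\theta})=r^2\gamma_{\theta/D},\qquad r>0,\quad0\le\theta\le D,
\end{equation}
is an isometry of a convex planar sector into $(\calM(\Om),\HK)$.

\begin{lemma}[Locality]\label{lem:local}
For a Borel set $A$ and $A'=\{x:\operatorname{dist}(x,A)<\pi/2\}$,
\[
 F(\mu,\nu|_{A^c})\le F(\mu,\nu)\le F(\mu,\nu|_{A^c})+\sqrt{\mu(A')\,\nu(A)} .
\]
\end{lemma}

\begin{proof}
For the first inequality, add to a plan for $(\mu,\nu|_{A^c})$ the pairs
$(\apex,[y,1])$ with $y$ distributed by $\nu|_A$. For the second, take a
plan for $(\mu,\nu)$ and replace $[y,s]$ by $\apex$ whenever $y\in A$. The
cosine is nonpositive if $y\in A$ and $x\notin A'$. So the integral
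defining $F$ drops by at most $\int_{\{x\in A',\,y\in A\}}rs\dd\Pi$, and
Cauchy--Schwarz applies.
\end{proof}

We write $|u'|$ for the metric derivative of a curve $u$.

\begin{theorem}[Lifting of curves, {\cite[Thm.~8.4]{LMS18}}]\label{thm:lift}
For $u\in AC^2([0,T];(\calM(\Om),\HK))$ there is a probability measure $Q$
on curves $z\in AC^2([0,T];\cone)$ such that the law of $z(t)$ projects to
$u(t)$ for every $t$, and $|u'|^2(t)=\int|z'|^2(t)\dd Q(z)$ for almost
every $t$.
\end{theorem}

Away from $\apex$, the distance $\sfd_\cone$ is locally that of the
Riemannian metric $\rmd r^2+r^2|\rmd x|^2$. If $z=[x,r]$, $r(t)>0$, and
$x,r$ are differentiable at $t$, the \emph{velocity} of $z$ is
$\dot z(t)=(r'(t),r(t)x'(t))\in\R^{1+d}$. If $r(t)=r'(t)=0$, we put
$\dot z(t)=0$. An absolutely continuous curve has a velocity, of norm
$|z'|(t)$, at almost every $t$, because $r'=0$ almost everywhere on
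$\{r=0\}$. A geodesic of $\cone$ that does not start at $\apex$ is smooth
near $0$, so it has a one-sided initial velocity whose norm is its length.

\subsection{Convexity and internal energies}

A functional $\phi$ with values in $(-\infty,\infty]$ is \emph{weakly
$\lambda$-convex} if any two points of $\dom\phi$ are joined by some
geodesic $\gamma$ with
\begin{equation}\label{eq:convex}
 \phi(\gamma_s)\le(1-s)\phi(\gamma_0)+s\phi(\gamma_1)
 -\tfrac\lambda2s(1-s)\sfd^2(\gamma_0,\gamma_1)\qquad(0\le s\le1).
\end{equation}
It is \emph{strongly $\lambda$-convex} if this holds for all geodesics with
endpoints in $\dom\phi$. We put $\ell=\max\{-\lambda,0\}$.

Let $E:[0,\infty)\to\R$ be convex and continuous with $E(0)=0$, and let
$e_0$ and $\Einf$ be the limits of $E(c)/c$ at $0$ and at $\infty$. If
$\Om$ is bounded or $e_0>-\infty$, the \emph{internal energy} is
\[
 \sfE(\rho\,\mathcal L^d+\mu^s)=\int_\Om E(\rho)\dd x+\Einf|\mu^s|
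 \qquad(\mu^s\perp\mathcal L^d,\ \ \infty\cdot0=0).
\]
For finite $e_0$ put $e_0^-=\max\{-e_0,0\}$, $\omega=\Einf-e_0$ and
$\sfE^0(\mu)=\sfE(\mu)-e_0|\mu|$. The slopes of $E(c)-e_0c$ lie in
$[0,\omega]$, so
\begin{equation}\label{eq:mono}
 0\le\sfE^0(\nu)\le\sfE^0(\mu)\le\sfE^0(\nu)+\omega(|\mu|-|\nu|)
 \qquad\text{if }\nu\le\mu .
\end{equation}
Functionals of this form with a nonnegative continuous convex integrand are
lower semicontinuous for vague convergence, that is, convergence against
$C_c(\R^d)$ \cite[Thm.~2.34]{AFP00}. This applies to $\sfE^0$ and shows
that $\sfE$ is lower semicontinuous for $\sfd$. If $\Om$ is bounded and
$e_0=-\infty$, subtract any affine minorant of $E$ instead. Bounded
densities with compact support have finite energy and are dense in
$\calX(\Om)$.

\begin{theorem}[Convexity criterion, {\cite[Thm.~7.2]{LMS23}}]\label{thm:LMS}
Let $e_0>-\infty$ and $\Lambda\in\R$. Suppose that
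$N(\rho,q)=(\rho/q)^dE(q^{d+2}/\rho^d)-\frac\Lambda2q^2$ is convex on
$(0,\infty)^2$ and that $(d-1)N$ is nonincreasing in $\rho$. Then $\sfE$ is
strongly $\Lambda$-convex on $(\calM(\Om),\HK)$.
\end{theorem}

The hypothesis on $N$ is called the \emph{LMS condition with constant
$\Lambda$}.

\subsection{Three notions of gradient flow}

Let $\phi$ be proper and lower semicontinuous on a complete metric space. A
continuous curve $u$ on $[0,\infty)$ is an \emph{$\EVI_\lambda$ solution}
if, for all $t>0$ and all observers $w\in\dom\phi$, we have
$u(t)\in\dom\phi$ and
\begin{equation}\label{eq:EVI}
 \frac12\frac{\rmd^+}{\rmd t}\sfd^2(u(t),w)
 \le\phi(w)-\phi(u(t))-\frac\lambda2\sfd^2(u(t),w),
\end{equation}
with the upper right derivative. Equivalently, for $0\le s<t$ and
$w\in\dom\phi$,
\begin{equation}\label{eq:EVIint}
 \sfd^2(u(t),w)\le\ee^{-\lambda(t-s)}\sfd^2(u(s),w)
 +2\big[\phi(w)-\phi(u(t))\big]\int_0^{t-s}\ee^{-\lambda r}\dd r .
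\end{equation}
Two solutions satisfy
\begin{equation}\label{eq:contr}
 \sfd(u(t),\tilde u(t))\le\ee^{-\lambda t}\sfd(u(0),\tilde u(0)).
\end{equation}
For these facts see \cite[Thms.~3.3, 3.5]{MuS20}. Thus, if a solution
starts from every point of $\overline{\dom\phi}$, the solutions are unique
and form a $\lambda$-contractive semigroup $(S_t)$, the
\emph{$\EVI_\lambda$ flow}. By lower semicontinuity, \eqref{eq:EVIint}
passes to pointwise limits of curves.

The slope is
$\slope(x)=\limsup_{y\to x}(\phi(x)-\phi(y))^+/\sfd(x,y)$. If $\phi$ is
weakly $\lambda$-convex and $\slope(x)<\infty$, letting $s\downarrow0$ in
\eqref{eq:convex} gives
\begin{equation}\label{eq:slope}
 \phi(x)-\phi(y)\le\slope(x)\,\sfd(x,y)+\tfrac\ell2\sfd^2(x,y)
 \qquad\text{for all }y .
\end{equation}
A \emph{curve of maximal slope} is a curve
$u\in AC^2_{\mathrm{loc}}([0,\infty))$ in $\dom\phi$ with
\begin{equation}\label{eq:cms}
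 \phi(u(s))-\phi(u(t))=\int_s^t|u'|^2\dd r\quad(0\le s\le t),\qquad
 \slope(u(t))=|u'|(t)\quad\text{a.e.}
\end{equation}

\begin{theorem}[{\cite[Prop.~2.2.3, Thm.~2.3.3, Cor.~2.4.10]{AGS08}}]\label{thm:AGS}
Suppose that closed balls are compact, that $\phi$ is weakly
$\lambda$-convex, and that $\phi\ge-C(1+\sfd^2(x,\cdot))$ for some $C$ and
$x$. Then a curve of maximal slope starts from every point of $\dom\phi$.
\end{theorem}

An \emph{exact scheme} with step $\tau$ is a sequence in which $U^n$
minimises the \emph{step functional} $\phi+\sfd^2(U^{n-1},\cdot)/(2\tau)$.
Put $\bar U_\tau(t)=U^{\lceil t/\tau\rceil}$,
$t_\tau=\tau\lceil t/\tau\rceil$ and
$\phi_\sigma(x)=\inf\{\phi+\sfd^2(x,\cdot)/(2\sigma)\}$. We state the next
theorem with the constants recorded in \cite[Thm.~2.18]{Las26a}.

\begin{theorem}[Error estimate, {\cite[Thm.~5.9, Cor.~5.6]{MuS20}}]\label{thm:MS}
Let the space be geodesic, and let $\phi$ be weakly $\lambda$-convex and
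have an $\EVI_\lambda$ flow. Let $0<\tau<1$, $12\ell\tau\le1$,
$u_0\in\overline{\dom\phi}$, and let $(U^n)$ be an exact scheme with
$U^0\in\dom\phi$. For $t>0$ and
$\sigma=\int_0^{3\sqrt{\tau t_\tau}}\ee^{-\ell r}\dd r$,
\[
 \sfd(S_tu_0,\bar U_\tau(t))\le\ee^{\ell t}\sfd(u_0,U^0)
 +10(\tau t_\tau)^{1/4}\ee^{6\ell t_\tau}\sqrt{\phi(U^0)-\phi_\sigma(U^0)} .
\]
The last term may be replaced by
$(\sqrt{\tau t_\tau}+t_\tau-t)\,\ee^{3\ell t_\tau}\slope(U^0)$.
\end{theorem}

Since $\phi_\sigma$ is nonincreasing in $\sigma$, the following consequence
is immediate. If $\phi(U^0)-\phi_{\sigma_0}(U^0)\le B$ and
$3\sqrt{\tau(T+1)}\le\sigma_0$, then
\begin{equation}\label{eq:error}
 \sup_{t\le T}\sfd(S_tu_0,\bar U_\tau(t))
 \le\ee^{\ell T}\sfd(u_0,U^0)+C_{T,\ell}\sqrt B\,\tau^{1/4}.
\end{equation}
If $\bar U_\tau$ converges locally uniformly to a continuous curve, the
step lengths tend to zero uniformly on bounded time intervals. All geodesic
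interpolants then have the same limit.

\section{The convexity constant on the sphere}\label{sec:transfer}

The next lemma is the case of \cite[Cor.~3.6]{Las26a} that we need, and the
comparison of chord and arc is the idea of that paper. Subtracting $\Einf$
times the mass at the outset shortens the computation.

\begin{lemma}[Chord and arc]\label{lem:transfer}
Let $e_0$ and $\Einf$ be finite and let $\sfE$ be strongly $\Lambda$-convex
on the cone. Then $\sfE$ is strongly $\lambda$-convex on the sphere with
$\lambda=\Lambda-2\Einf$.
\end{lemma}

\begin{proof}
For an $\SHK$ geodesic $\gamma$ of length $D>0$ put
$\Psi(\zeta)=\sfE(\iota(\zeta))-\Einf|\zeta|^2$ on the sector
\eqref{eq:sector}. Segments are mapped to geodesics, so
$\Psi-\frac\lambda2|\zeta|^2$ is convex. By \eqref{eq:mono}, $\Psi$ is
finite and nonincreasing along rays. Hence $\lambda\le0$, for otherwise
$\Psi$ would tend to $+\infty$ along a ray. Let
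$g(\theta)=\Psi(\ee^{\ii\theta})$. The chord between the angles
$\theta\pm\delta\in[0,D]$ has midpoint $\ee^{\ii\theta}\cos\delta$, so
\[
 g(\theta)\le\Psi(\ee^{\ii\theta}\cos\delta)
 \le\tfrac12g(\theta-\delta)+\tfrac12g(\theta+\delta)-\tfrac\lambda2\sin^2\delta .
\]
As $-\lambda\sin^2\delta\le-\lambda\delta^2$, the function
$g(\theta)-\frac\lambda2\theta^2$ is midpoint convex. It is lower
semicontinuous, hence convex, and $g(sD)=\sfE(\gamma_s)-\Einf$.
\end{proof}

\section{Compact domains: curves of maximal slope solve the EVI}\label{sec:compact}

Compactness is not used before Section~\ref{ss:compact}.

\subsection{A law of cosines at almost every time}

We lift a curve and a geodesic to $\cone$ and glue the lifts where they
meet. The only singular point of $\cone$ is $\apex$, and at almost every
time the particles of the curve that sit there are at rest.

\begin{lemma}[First-order law of cosines]\label{lem:cosine}
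Let $u\in AC^2([0,T];\calX(\Om))$. Almost every $t\in(0,T)$ has the
following property. For every geodesic $\gamma$ with $\gamma_0=u(t)$, of
length $D$, there is $p\in\R$ such that, for both signs and all $b>0$,
\begin{equation}\label{eq:cosine}
 \limsup_{h\downarrow0}\frac{\sfd^2(u(t\pm h),\gamma_{bh})}{h^2}
 \le|u'|^2(t)\mp2bp+b^2D^2 .
\end{equation}
\end{lemma}

\begin{proof}
In Steps 1--3 the distance is $\HK$.

\emph{Step 1 (the lifts).} Let $Q$ lift $u$ as in Theorem~\ref{thm:lift}.
By the theorems of Lebesgue and Fubini, almost every $t$ is a Lebesgue
point of $|u'|^2$ at which $Q$-almost every $z$ has a velocity and
\[
 v^2:=|u'|^2(t)=\int|\dot z(t)|^2\dd Q(z).
\]
Fix such a $t$; its choice does not involve $\gamma$. Let $\tilde Q$ lift
$\gamma$. By \eqref{eq:HK},
\[
 D^2\le\int\sfd_\cone^2(\eta(0),\eta(1))\dd\tilde Q(\eta)
 \le\iint_0^1|\eta'|^2\dd s\dd\tilde Q(\eta)=D^2 .
\]
So $\tilde Q$-almost every $\eta$ is a geodesic, and its length $L$
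satisfies $\int L^2\dd\tilde Q=D^2$.

\emph{Step 2 (gluing).} Write $z=[x,r]$ and $\mu=u(t)$. Let $\alpha$ be the
image of $r(t)^2Q$, restricted to $\{r(t)>0\}$, under the map that divides
the radius of the whole curve $z$ by the number $r(t)$. Under $\alpha$ we
have $z(t)=[x,1]$, with $x$ distributed by $\mu$. Disintegrate
$\alpha=\int\alpha_x\dd\mu(x)$. In the same way $\tilde Q$, at time $0$,
gives $\beta=\int\beta_x\dd\mu(x)$. With $\delta_\apex$ the unit mass on the
constant curve $\apex$, define a finite measure on pairs $(z,\eta)$ by
\[
 m=\int\alpha_x\otimes\beta_x\dd\mu(x)
 +Q|_{\{z(t)=\apex\}}\otimes\delta_\apex
 +\delta_\apex\otimes\tilde Q|_{\{\eta(0)=\apex\}} .
\]
Then $z(t)=\eta(0)$ holds $m$-almost everywhere. A nonnegative function of
$z$ that is $2$-homogeneous under dilations of the radius has the same
integral under $m$ as under $Q$, and likewise for $\eta$ and $\tilde Q$.
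In particular $\int|\dot z(t)|^2\dd m=v^2$ and $\int L^2\dd m=D^2$, and the
image of $m$ under $(z(t\pm h),\eta(bh))$ is a plan for
$(u(t\pm h),\gamma_{bh})$. Therefore
\begin{equation}\label{eq:fh}
 \frac{\HK^2(u(t\pm h),\gamma_{bh})}{h^2}\le\int f_h^2\dd m,\qquad
 f_h=\frac{\sfd_\cone(z(t\pm h),\eta(bh))}h .
\end{equation}

\emph{Step 3 (the limit).} Put $q=\langle\dot z(t),\dot\eta(0)\rangle$ if
$z(t)\ne\apex$, and $q=0$ otherwise. Since $|q|\le|\dot z(t)|L$, the number
$p=\int q\dd m$ is finite. Almost everywhere,
\[
 f_h^2\longrightarrow|\dot z(t)|^2\mp2bq+b^2L^2\qquad(h\downarrow0).
\]
For $z(t)\ne\apex$ this follows from the formula
$\sfd_\cone^2=(r-s)^2+4rs\sin^2(|x-y|/2)$, valid for $|x-y|\le\pi$. For
$z(t)=\apex$ it holds because $\dot z(t)=0$.

To integrate, note that $f_h\le g_h+bL$, where
$g_h=\sfd_\cone(z(t\pm h),z(t))/h\to|\dot z(t)|$ almost everywhere. If
$I_h$ is the interval between $t$ and $t\pm h$, then
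\[
 \int g_h^2\dd m=\int g_h^2\dd Q\le\frac1h\int_{I_h}|u'|^2\dd s
 \longrightarrow v^2=\int|\dot z(t)|^2\dd m .
\]
Hence $g_h\to|\dot z(t)|$ in $L^2(m)$. The functions $f_h^2$ are thus
dominated by a family that converges in $L^1(m)$, so
$\int f_h^2\dd m\to v^2\mp2bp+b^2D^2$. With \eqref{eq:fh} this proves
\eqref{eq:cosine}.

\emph{Step 4 (the sphere).} We have $\HK\le\SHK$, and $\SHK/\HK\to1$ at
small distances. So $u$ is an $AC^2$ curve for $\HK$ with the same metric
derivative. Let $\gamma$ be an $\SHK$ geodesic of length $D>0$; for $D=0$
take $p=0$. The tangent $\Gamma_s=\iota(1+\ii sD)$, $0\le s\le1$, to the
arc in the sector \eqref{eq:sector} is an $\HK$ geodesic of length $D$ from
$u(t)$, and $\HK(\Gamma_s,\gamma_s)=|1+\ii sD-\ee^{\ii sD}|=O(s^2)$. Hence
\eqref{eq:cosine} for $\Gamma$ and $\HK$ implies \eqref{eq:cosine} for
$\gamma$ and $\SHK$.
\end{proof}

\subsection{From maximal slope to the EVI}

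The upper sign in \eqref{eq:cosine} is now used for large $b$ and the lower
sign for small $b$.

\begin{proposition}[Steepest descent implies the EVI]\label{prop:evi}
Let $\phi$ be proper, lower semicontinuous and weakly $\lambda$-convex on
$\calX(\Om)$. Then every curve of maximal slope is an $\EVI_\lambda$
solution.
\end{proposition}

\begin{proof}
Fix $w\in\dom\phi$ and a Lebesgue point $t>0$ of $|u'|^2$ at which
Lemma~\ref{lem:cosine} applies. Put
\[
 v=|u'|(t),\qquad D=\sfd(u(t),w),\qquad
 \Phi=\phi(w)-\phi(u(t))-\tfrac\lambda2D^2 .
\]
We prove \eqref{eq:EVI} at $t$. If $D=0$, both sides vanish. Otherwise
choose a geodesic $\gamma$ from $u(t)$ to $w$ that satisfies
\eqref{eq:convex}, and take $p$ from the lemma.

\emph{Step 1 (forward in time).} By the triangle inequality,
$\sfd(u(t+h),w)-D\le\sfd(u(t+h),\gamma_{bh})-bhD$. Thus
\[
 \frac{\rmd^+}{\rmd t}\sfd(u(t),w)\le\sqrt{v^2-2bp+b^2D^2}-bD .
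\]
Letting $b\to\infty$ gives $\frac12\frac{\rmd^+}{\rmd t}\sfd^2(u(t),w)\le-p$.

\emph{Step 2 (backward in time).} By \eqref{eq:cms}, the average of
$\slope^2\circ u$ over $(t-h,t)$ equals $[\phi(u(t-h))-\phi(u(t))]/h$ and
tends to $v^2$. In particular there is a sequence $h\downarrow0$ along
which $\slope(u(t-h))$ is finite, with upper limit at most $v$. Add
\eqref{eq:slope}, for $x=u(t-h)$ and $y=\gamma_{bh}$, to \eqref{eq:convex}
for $s=bh$. The result is
\[
 \phi(u(t-h))-\phi(u(t))
 \le\slope(u(t-h))\,\sfd(u(t-h),\gamma_{bh})+bh\,\Phi+O(h^2).
\]
Divide by $h$ and pass to the limit along the sequence:
\[
 v^2\le v\sqrt{v^2+2bp+b^2D^2}+b\Phi\le v^2+bp+\tfrac12b^2D^2+b\Phi .
\]
Cancel $v^2$, divide by $b$ and let $b\downarrow0$. This gives $-p\le\Phi$.

\emph{Step 3 (integration).} Steps 1 and~2 prove \eqref{eq:EVI} for almost
every $t$. The function $\ee^{\lambda t}\sfd^2(u(t),w)$ is locally
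absolutely continuous and $\phi\circ u$ is nonincreasing, so integration
gives \eqref{eq:EVIint}.
\end{proof}

\subsection{The theorem on compact domains}\label{ss:compact}

\begin{theorem}[Compact domains]\label{thm:compact}
Let $\Om$ be compact, and let $\phi$ be proper, lower semicontinuous and
weakly $\lambda$-convex on $\calX(\Om)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\phi$ has a unique $\EVI_\lambda$ flow $(S_t)$ on
 $\overline{\dom\phi}$.
\item Exact schemes exist from every $\mu_0\in\dom\phi$, for all small
 $\tau$ on the cone and for all $\tau$ on the sphere. Theorem~\ref{thm:MS}
 applies to them. For every choice of minimisers, their piecewise constant
 and geodesic interpolants converge to $S_t\mu_0$ locally uniformly as
 $\tau\downarrow0$.
\end{enumerate}
This applies to every weakly $\lambda$-convex internal energy $\sfE$, for
which $\overline{\dom\sfE}=\calX(\Om)$.
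\end{theorem}

\begin{proof}
Closed balls are compact, because $\HK^2(\mu,0)=|\mu|$ and the topology is
the narrow one. Fix $x\in\dom\phi$ and let $c$ be the minimum of $\phi$ on
the closed unit ball about $x$. If $y\in\dom\phi$ and $D=\sfd(x,y)>1$, then
\eqref{eq:convex} at $s=1/D$ gives
$\phi(y)\ge Dc-(D-1)\phi(x)+\frac\lambda2D(D-1)$. Hence
$\phi\ge-C(1+\sfd^2(x,\cdot))$ for some $C>0$.

(i) By Theorem~\ref{thm:AGS} and Proposition~\ref{prop:evi}, a solution
starts from each point of $\dom\phi$. If the initial points converge, the
solutions converge locally uniformly by \eqref{eq:contr}, and the limit
satisfies \eqref{eq:EVIint}.

(ii) The step functional has compact sublevels when $2C\tau<1$, and the
sphere is itself compact. So minimisers exist. The quadratic lower bound
also makes $\phi_{\sigma_0}(\mu_0)$ finite for small $\sigma_0$, and
\eqref{eq:error} gives the convergence.
\end{proof}

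\begin{remark}[Comparison]
The case $\phi=\sfE$ is \cite[Thm.~5.22]{Las26a}. As there, the flow on the
whole space implies that $\sfE$ is strongly $\lambda$-convex
\cite[Thm.~3.10]{MuS20}.
\end{remark}

\section{Both flows on unbounded domains}\label{sec:unbounded}

Fix $R_{\min}>0$ such that $\Om_{R_{\min}}$ has nonempty interior. Let
$P_R\mu=\mu|_{\bar B_R}$ on the cone. On the sphere let
$P_R\mu=\mu|_{\bar B_R}/\mu(\bar B_R)$, which is defined for large $R$.

\begin{theorem}[Unbounded domains]\label{thm:unbounded}
Let $e_0>-\infty$ and let $E$ satisfy the LMS condition with constant
$\Lambda$. On the cone put $\lambda=\Lambda$. On the sphere assume
$\Einf<\infty$ and put $\lambda=\Lambda-2\Einf$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\sfE$ has a unique $\EVI_\lambda$ flow $(S_t)$ on $\calX(\Om)$, and
 one, $(S^R_t)$, on $\calX(\Om_R)$ for each $R\ge R_{\min}$.
\item For all $\mu_0\in\calX(\Om)$ and $T>0$,
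 \[
  \sup_{t\le T}\sfd(S^R_tP_R\mu_0,S_t\mu_0)\longrightarrow0\qquad(R\to\infty).
 \]
 If $\mu_0\in\dom\sfE$ is supported in $\bar B_{R_0}$, the supremum is at
 most $CR^{-1/4}$ for all $R\ge\max\{2R_0,R_{\min}\}$. The constant $C$
 depends only on $T,\lambda,e_0,|\mu_0|,\sfE(\mu_0)$ on the cone, and only
 on $T,\lambda,\omega$ on the sphere.
\item Exact schemes on $\calX(\Om)$ exist from every measure if
 \begin{equation}\label{eq:tau}
  1+2\tau e_0>0\ \text{ on the cone},\qquad3\tau\omega<1\ \text{ on the sphere}.
 \end{equation}
 Theorem~\ref{thm:MS} applies to those that start in $\dom\sfE$. They
 converge locally uniformly to $S_t\mu_0$ whenever their initial values
 satisfy $U^0_\tau\to\mu_0$ and $\sqrt\tau\,\sfE(U^0_\tau)\to0$.
\end{enumerate}
\end{theorem}

In (iii) one can take $U^0_\tau=\mu_0$ if $\mu_0\in\dom\sfE$, which on the
sphere is always the case. For other $\mu_0$, suitable initial values exist
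because $\dom\sfE$ is dense.

\subsection{One step enlarges the support by at most
\texorpdfstring{$\pi/2$}{pi/2}}

We minimise in the vague topology, where mass is allowed to escape. On the
sphere we then show that losing mass does not pay.

\begin{lemma}[One step]\label{lem:step}
Let $e_0>-\infty$, assume \eqref{eq:tau}, and let $\mu\in\calX(\Om)$. Then
$\sfE+\sfd^2(\mu,\cdot)/(2\tau)$ has a minimiser in $\calX(\Om)$. If $\mu$
is supported in $\bar B_\rho$, some minimiser is supported in
$\bar B_{\rho+\pi/2}$.
\end{lemma}

\begin{proof}
On $\calX(\Om)$ the step functional differs by a constant from
\[
 J(\nu)=\sfE^0(\nu)+\frac1{2\tau}\times
 \begin{cases}
  (1+2\tau e_0)|\nu|-2F(\mu,\nu)&\text{on the cone},\\
  \arccos^2F(\mu,\nu)&\text{on the sphere}.
 \end{cases}
\]
In the spherical case we minimise $J$ over all $\nu\in\calM(\Om)$ with
$|\nu|\le1$.

\emph{Step 1 (existence).} Since $F\le\sqrt{|\mu||\nu|}$, a minimising
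sequence has masses bounded by some $M$. Pass to a subsequence with
$\nu_j\to\nu$ vaguely. For all but countably many $R$, the restrictions to
$\bar B_R$ converge narrowly, and $F$ is narrowly continuous by
\eqref{eq:HK}. Lemma~\ref{lem:local} with $A=\R^d\setminus\bar B_R$ gives
\[
 \limsup_jF(\mu,\nu_j)\le F(\mu,\nu)+\sqrt{M\,\mu(\{|x|>R-\pi/2\})} ,
\]
and the last term vanishes as $R\to\infty$. The mass and $\sfE^0$ are
vaguely lower semicontinuous. Hence $\nu$ minimises $J$.

\emph{Step 2 (support).} Let $\mu$ be supported in $\bar B_\rho$. By
Lemma~\ref{lem:local}, restricting $\nu$ to $\bar B_{\rho+\pi/2}$ leaves
$F(\mu,\nu)$ unchanged. It increases neither the mass nor $\sfE^0$, so the
restriction is also a minimiser.

\emph{Step 3 (on the sphere every minimiser has mass one).} Let
$f=F(\mu,\nu)$ and $a=|\nu|$. From $J(\nu)\le J(\mu)\le\omega$ we get
$\arccos^2f\le2\tau\omega$, so $f\ge1-\tau\omega>2\tau\omega$. In
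particular $a>0$. Suppose $a<1$. Then
$F(\mu,\nu/a)=f/\sqrt a\ge f+f(1-a)/2$. The derivative of $\arccos^2$ is at
most $-2$ on $[0,1)$, so \eqref{eq:mono} yields
\[
 J(\nu/a)-J(\nu)\le(1-a)\Big(\omega-\frac f{2\tau}\Big)<0 ,
\]
which contradicts minimality.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:unbounded}}

\begin{proof}
By Theorem~\ref{thm:LMS} and Lemma~\ref{lem:transfer}, $\sfE$ is strongly
$\lambda$-convex on $\calX(\Om)$, and therefore on its geodesic subspaces
$\calX(\Om_R)$. Theorem~\ref{thm:compact} provides the flows $S^R$.

\emph{Step 1 (a bound for the envelope).} Let $y\in\dom\sfE$ and
$\sigma_0=1/(1+4e_0^-)$. On the cone,
$\sfE(\nu)\ge-e_0^-|\nu|\ge-2e_0^-(|y|+\HK^2(y,\nu))$. On the sphere,
$e_0\le\sfE\le\Einf$. Hence $\sfE(y)-\sfE_{\sigma_0}(y)\le B$, where
\[
 B=\sfE(y)+2e_0^-|y|\ \text{ on the cone},\qquad B=\omega\ \text{ on the sphere}.
\]
The same bound holds on every $\Om_R$ that carries $y$, and on the sphere
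it holds with $\sigma_0=1$ as well. Given $T$, choose $\tau_*\in(0,1)$ such
that \eqref{eq:tau} and the restrictions on the step in \eqref{eq:error}
hold for $\tau\le\tau_*$. This number depends only on $T,\lambda,e_0$ on
the cone and on $T,\lambda,\omega$ on the sphere.

\emph{Step 2 (compactly supported data).} Let $y\in\dom\sfE$ be supported
in $\bar B_{R_0}$. We claim that, with $C$ as in (ii),
\begin{equation}\label{eq:cauchy}
 \sup_{t\le T}\sfd(S^R_ty,S^{R'}_ty)\le CR^{-1/4}
 \qquad\text{for }R'\ge R\ge\max\{2R_0,R_{\min}\}.
\end{equation}
Suppose first that $R\ge R_*:=\pi(1+T/\tau_*)$. Put $N=\lfloor R/\pi\rfloor$
and $\tau=T/N$, so that $\tau\le\tau_*$ and $\tau\le2\pi T/R$.
Lemma~\ref{lem:step} gives $N$ exact steps on $\calX(\Om)$ from $U^0=y$,
all supported in $\bar B_{R_0+N\pi/2}\subset\bar B_R$. They are therefore
exact steps on $\calX(\Om_R)$ and on $\calX(\Om_{R'})$, and the same lemma
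continues them to a scheme in either space. By \eqref{eq:error}, both
$S^R_ty$ and $S^{R'}_ty$ lie within $C_{T,\ell}\sqrt B\,\tau^{1/4}$ of the
same point $\bar U_\tau(t)$ for $t\le T$. This is \eqref{eq:cauchy}.

For $R<R_*$ it suffices to bound the distance by a constant. On the sphere
it is at most $\pi/2$. On the cone, \eqref{eq:EVI} with $w=0$ gives
$\frac{\rmd^+}{\rmd t}|S^R_ty|\le(\ell+2e_0^-)|S^R_ty|$, and $\HK^2$ is at
most the sum of the masses.

\emph{Step 3 (the limit).} Let $\mu_0\in\calX(\Om)$ and
$u^R(t)=S^R_tP_R\mu_0$. Note that $P_R\mu_0\to\mu_0$. For every compactly
supported $y\in\dom\sfE$, \eqref{eq:contr} and \eqref{eq:cauchy} give
\[
 \limsup_{R,R'\to\infty}\ \sup_{t\le T}\sfd(u^R(t),u^{R'}(t))
 \le2\ee^{\ell T}\sfd(\mu_0,y).
\]
Such $y$ are dense, so $u^R$ converges locally uniformly to a continuous
curve $u$ with $u(0)=\mu_0$. Let $w\in\dom\sfE$. For large fixed $\rho$,
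inequality \eqref{eq:EVIint} with observer $P_\rho w$ holds for $u^R$ when
$R\ge\rho$, and hence for $u$. As $\rho\to\infty$ we have $P_\rho w\to w$,
and $\limsup\sfE(P_\rho w)\le\sfE(w)$ by \eqref{eq:mono}. Thus $u$ is an
$\EVI_\lambda$ solution. This proves (i) and the convergence in (ii). The
rate follows from \eqref{eq:cauchy} as $R'\to\infty$.

\emph{Step 4 (the scheme).} Exact schemes exist by Lemma~\ref{lem:step},
and by (i) Theorem~\ref{thm:MS} applies on $\calX(\Om)$. The convergence in
(iii) follows from \eqref{eq:error}, with $B$ from Step~1 for
$y=U^0_\tau$.
\end{proof}

\section{Open problems}\label{sec:open}

\begin{enumerate}[leftmargin=2em]
\item \emph{General functionals on unbounded domains.}
Proposition~\ref{prop:evi} holds on every $\Om$, so the EVI flow exists as
soon as curves of maximal slope do. The argument given here does not decide
whether they exist for every lower semicontinuous, weakly
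$\lambda$-convex functional when $\Om$ is unbounded.
\item \emph{The rate in the radius.} If $\mu_0$ has finite slope, the
second estimate of Theorem~\ref{thm:MS} replaces $R^{-1/4}$ by $R^{-1/2}$
in \eqref{eq:cauchy}, with a constant that also depends on the slope. We
do not know the best rate in either case.
\end{enumerate}

\end{document}
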